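\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amssymb,amsmath}
\usepackage{bm}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{Gain Saturation and a Constant-Flux Cascade\\
in a Trapped Condensate of Dipolar Excitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze the Gross-Pitaevskii equation for trapped dipolar excitons whose
interaction strength depends on the chemical potential. The excitons are
pumped at rate $R$ on finitely many trap modes and decay at rate $\gamma$. We
prove that repulsion alone saturates a linear gain of any strength. With
spontaneous emission of any fixed strength, every statistically steady regime
carries an asymptotically constant particle flux from the pump up to trap
levels of order at least $(R/\gamma)^{2/7}$. Without noise, the flux law holds
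whenever the mean number of excitons is much larger than $(R/\gamma)^{2/5}$.
The proof uses no closure and no assumption of weak nonlinearity.
\end{abstract}

\maketitle

Condensates of excitons and polaritons lose particles continuously and have to
be pumped, which makes them natural systems in which to look for steady
turbulence \cite{Berloff,BKKL}. For dipolar excitons in coupled quantum wells,
Berman, Kezerashvili, Kolmakov, and Lozovik \cite{BKKL} proposed a local
Gross-Pitaevskii equation (GPE) with a self-consistent interaction strength,
linear gain in a spectral band, and uniform decay. Their simulations with
high-frequency pumping showed persistent oscillations and power-like spectra,
from which they inferred fluxes through the trap modes. Two questions are left
open by these simulations. The equation has none of the nonlinear loss that
saturates the gain in other models \cite{Keeling}, so it is not evident that
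its solutions stay bounded. Nor is it known whether it has an inertial range,
that is, a wide interval of modes with constant flux.

Cascades in the GPE are usually described by the wave kinetic equation
\cite{Dyachenko,Lvov}. Its damped and driven form has been derived rigorously
\cite{Grande}, and its energy cascade spectrum in two dimensions was recently
obtained \cite{Zhu}. This description requires weak nonlinearity. For the GPE
itself, exact flux relations hold once the dissipation is known to act far
from the pump \cite{Falkovich}. Bedrossian \cite{Bedrossian} proved that, in a
randomly forced periodic box, a constant particle flux is equivalent to the
vanishing of dissipation at fixed scales, but left open whether this condition
holds. Huang and Kuksin \cite{Huang} proved growth of Sobolev norms in a related
model, without a flux law.

In this paper we settle the first question for the model of Ref.~\cite{BKKL}.
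We settle the second once spontaneous emission is included, and without noise
we reduce it to a condition on the mean particle number. The absence of
dissipation at fixed scales is proved here, with a power-law rate. We first
find an exact conserved energy for the self-consistent interaction. We then
combine it with the Morawetz identity \cite{Morawetz,Lin} in a single Lyapunov
function. Adding a Morawetz term to the energy is a known device, used by
Lafontaine and Shakarov \cite{Lafontaine} for equations with localized damping.
The new step is a weighting by powers of the particle number, which makes the
estimate close for arbitrarily large gain.

{\it Generalized GPE for a pumped exciton condensate.}
In oscillator units the trap Hamiltonian is $H=(-\Delta+r^2)/2$, with real
eigenfunctions $\varphi_{\bm n}$ and levels $\varepsilon_{\bm n}=n_x+n_y+1$.
The wave function $\Psi=\sum A_{\bm n}\varphi_{\bm n}$ obeys
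\begin{align}
d\Psi={}&\big[-iH\Psi-ig|\Psi|^2\Psi+(\hat R-\gamma)\Psi\big]dt\nonumber\\
&+\sigma\sqrt{2R}\sum_{\bm n\in\BB}\varphi_{\bm n}\,dW_{\bm n}.\label{gpe}
\end{align}
Here $\BB$ is any set of $M$ pumped modes with $4\le M<\infty$. The gain is
$\hat R\varphi_{\bm n}=R_{\bm n}\varphi_{\bm n}$, where $0\le R_{\bm n}\le R$ on
$\BB$ and $R_{\bm n}=0$ elsewhere. The $W_{\bm n}$ are independent complex
Wiener processes with $\Ex|W_{\bm n}(t)|^2=t$. Write $(\cdot,\cdot)$ and
$\|\cdot\|$ for the scalar product and norm of $L^2(\mathbb R^2)$, and put
$N=\|\Psi\|^2$, $h=(\Psi,H\Psi)$, and $Q=\int|\Psi|^4$. At each instant the
interaction strength is fixed by
\begin{equation}
g=\kappa\mu^s,\qquad \mu N=h+gQ,\label{mu}
\end{equation}
with $\kappa>0$ and $0\le s\le1/3$. For $\Psi\ne0$ the function
$N\mu^{1-s}-h\mu^{-s}$ is increasing in $\mu$, so Eq.~(\ref{mu}) has a unique
solution. It satisfies $\mu\ge1$ because $h\ge N$.

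The model of Ref.~\cite{BKKL} is the case $\sigma=0$, $R_{\bm n}=R$ on $\BB$,
and $s=1/3$. Indeed, cutting off the dipolar potential $U\propto r^{-3}$ at
$U(r_0)=\mu$ gives $g\propto1/r_0\propto\mu^{1/3}$, and the different
normalization of $N$ in that work only changes $\kappa$. Its low- and
high-frequency pumps have $M=6$ and $M=18$. The noise represents spontaneous
emission: for $\sigma=1$ a pumped mode is fed at the usual rate
$2R(|A_{\bm n}|^2+1)$. Taking $s=0$ gives the ordinary GPE, and taking
$R_{\bm n}=0$ gives purely random forcing.

We assume $0\le\sigma\le1$, $0<\gamma\le1$, and
\[
\rho=R/\gamma\ge1 .
\]
The initial state is nonrandom and belongs to $\Sigma\setminus\{0\}$, where
$\Sigma=\{\Psi:h<\infty\}$. Positive constants $c$ and $C$ may change from line
to line and depend only on $\BB$, $\kappa$, and $s$.

{\it Theorem 1 (saturation).} Equations (\ref{gpe}) and (\ref{mu}) have a unique
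global solution, and
\begin{equation}
\limsup_{t\to\infty}\Ex N(t)\le C\rho^{(7-5s)/(2-s)}.\label{sat}
\end{equation}
For $\sigma=0$, also $\limsup_{t\to\infty}(h+gQ)\le C\rho^{C}$.

For excitons the exponent in Eq.~(\ref{sat}) is $16/5$. Repulsion is essential:
at $g=0$ every mode with $R_{\bm n}>\gamma$ grows exponentially.

By a {\it steady regime} we mean a sequence $T_j\to\infty$ along which the
averages $\langle f\rangle=\lim T_j^{-1}\int_0^{T_j}\Ex f\,dt$ exist for $f=N$,
for all $f=|A_{\bm n}|^2$, and for $f=\|\nabla\Psi\|^2$. The last average may be
infinite. By Theorem 1, every sequence of times tending to infinity has such a
subsequence. For other nonnegative $f$ the brackets denote the upper limit.

Let $P_K$ project on the levels $\varepsilon_{\bm n}\le K$, and let
$N_K=\|P_K\Psi\|^2$. The particle flux through level $K$ is the mean rate at
which the interaction removes particles from these levels,
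\[
\Pi(K)=-\lim_j\frac{2}{T_j}\,\Ex\int_0^{T_j}\!g\,
{\rm Im}(P_K\Psi,|\Psi|^2\Psi)\,dt .
\]

{\it Theorem 2 (cascade).} Consider any steady regime with
$\bar N=\langle N\rangle>0$. Its mean injection rate is $\Pi_0=2\gamma\bar N$,
and $\bar N\ge\sigma^2M\rho$. Put
\begin{equation}
K_*=\big(\bar N^{2-s}/\rho^{1-s}\big)^{2/(9-6s)}.\label{Kstar}
\end{equation}
Then, for every $K\ge1$,
\begin{equation}
\langle N_K\rangle\le C(K/K_*)^{3/4}\bar N .\label{low}
\end{equation}
If $K$ is at least as high as every pumped level,
\begin{equation}
0\le1-\Pi(K)/\Pi_0\le C(K/K_*)^{3/4},\label{flux}
\end{equation}
and if $K$ is below every pumped level,
\begin{equation}
0\le-\Pi(K)/\Pi_0\le C(K/K_*)^{3/4}.\label{inverse}
\end{equation}
Finally, if $K_*\ge C\ln2\rho$, then
\begin{equation}
\langle\|\nabla\Psi\|^2\rangle\ge c\gamma^2K_*\bar N .\label{kin}
\end{equation}

For $\sigma>0$ no hypothesis on the solution remains, since
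$\bar N\ge\sigma^2\rho$ gives
\[
K_*\ge\begin{cases}
\sigma^{20/21}\rho^{2/7},& s=1/3,\\
\sigma^{8/9}\rho^{2/9},& s=0.
\end{cases}
\]
Thus the inertial range widens without bound as the pump gets stronger or the
lifetime gets longer. For excitons this remains true if the noise vanishes in
the limit, provided that $\sigma\gg\rho^{-3/10}$. At $\sigma=0$ the conclusion
holds when $\bar N\gg\rho^{2/5}$, or $\bar N\gg\rho^{1/2}$ for the ordinary GPE.
The rest of the paper proves the two theorems.

{\it Conserved energy of the self-consistent model.}
The coupling $g$ is a locally Lipschitz functional on $\Sigma\setminus\{0\}$,
and the noise is finite dimensional and smooth in $\bm r$. The usual
contraction argument, based on the short-time Strichartz estimate for
$e^{-itH}$, therefore applies \cite{Cazenave,deBouard}. It gives a unique local
solution, continuous in $\Sigma$, with $\Psi$, $\nabla\Psi$, and $\bm r\Psi$ in
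$L^4_{t,\bm r}$. The solution continues as long as $h$ and $1/N$ stay bounded.
In this class the balance identities below hold by the standard regularization
\cite{deBouard,Ozawa}. In particular, the first two terms of Eq.~(\ref{gpe})
contribute
\[
\dot N=0,\quad \dot h=gX,\quad \dot Q=-2X,
\]
where $X={\rm Im}\int\Psi^2(\nabla\Psi^*)^2$ is locally integrable in time.

Since $g$ varies, $h+gQ/2$ is not conserved. Consider instead
\[
I=g\big[h+(1-s)gQ/2\big].
\]
By Eq.~(\ref{mu}),
\[
\frac{I}{1+s}=gh+\frac{g^2Q}2-\frac{s}{1+s}\,g\mu N .
\]
For $s>0$, regard the right side as a function of $g$, with
$\mu=(g/\kappa)^{1/s}$. Its derivative at fixed $h,Q,N$ is $h+gQ-\mu N=0$. Hence
\[
dI=g\big[(1+s)(dh+g\,dQ/2)-s\mu\,dN\big],
\]
which is also immediate for $s=0$. So $I$ is exactly conserved in the absence
of pumping and decay.

It is convenient to use a function of $I$ and $N$ that has the size of the
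energy. With $y=gQ/(\mu N)\in[0,1)$ and $\beta=(1+s)/2\le2/3$, put
\[
\EE=(IN^s/\kappa)^{1/(1+s)}=\mu N(1-\beta y)^{1/(1+s)} .
\]
Then $\mu N/3\le\EE\le\mu N$, and
\begin{gather}
d\EE=\chi\,(dh+g\,dQ/2)-\theta\,\EE\,dN/N,\label{dE}\\
\chi=(1-\beta y)^{-s/(1+s)},\qquad
\theta=\frac{sy}{2(1-\beta y)}\le\frac12 .\nonumber
\end{gather}

We also need the second derivatives of $\EE(h,Q,N)$, which we denote by
subscripts. Differentiating Eq.~(\ref{mu}) and $y=1-h/(\mu N)$ gives
\begin{gather*}
(1-sy)\frac{d\mu}{\mu}=\frac{dh+g\,dQ}{\mu N}-\frac{dN}N,\\
dy=-\frac{dh}{\mu N}+(1-y)\Big(\frac{d\mu}\mu+\frac{dN}N\Big).
\end{gather*}
Since $\EE_h=\chi(y)$ and $\EE_Q=g\chi(y)/2$, it follows that
\begin{gather}
|\EE_{hh}|+|\EE_{hQ}|/g+|\EE_{QQ}|/g^2\le C/(\mu N),\nonumber\\
|\EE_{hN}|+|\EE_{QN}|/g\le C/N.\label{hess}
\end{gather}
Moreover, $-\EE_N=\theta\EE/N\ge sgQ/(6N)$, and
\begin{equation}
N\EE_{NN}=|\EE_N|\Big[1+\theta+\frac{s(1-y)}{(1-\beta y)(1-sy)}\Big]
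\le2|\EE_N|.\label{ENN}
\end{equation}

{\it Energy balance under pumping.}
For a functional $f$ of $\Psi$, let $\LL f$ be its It\^o drift. Let
$\Gamma(f,f')$ be the rate of quadratic covariation, so that
$\LL(ff')=f\LL f'+f'\LL f+\Gamma(f,f')$. With $P$ the projector on the pumped
modes, put $a=P\Psi$, $B=\|a\|^2$, and
\[
b=(\Psi,\hat R\Psi)/R+\sigma^2M .
\]
Then
\begin{equation}
\LL N=2Rb-2\gamma N,\qquad\Gamma(N,N)=4R\sigma^2B.\label{LN}
\end{equation}
We repeatedly use $B\le N$, $\|\hat R\Psi\|\le Rb^{1/2}$, $\sigma^2\le b/4$, and
$\sigma^2\le b^{1/2}$.

The pump acts only near the center of the trap. To measure the density and the
pressure there, let $w=(1+r^2)^{1/2}$ and
\[
\ell=\int\frac{|\Psi|^4}{w},\qquad D=g\ell,\qquad m=\min(N,\ell^{1/2}).
\]
If $\phi$ is bounded by a fixed polynomial times $e^{-r^2/2}$, the Schwarz
inequality gives $\int|\phi||\Psi|^2\le Cm$, and then
$\int|\phi||\Psi|^3\le C(m\ell)^{1/2}$. For $F=gP(|\Psi|^2\Psi)$ this yields
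\begin{equation}
B\le Cm,\qquad\|F\|^2\le CgmD,\qquad D\le gQ\le\mu N.\label{local}
\end{equation}

We now estimate $\LL\EE$ term by term. By Eq.~(\ref{dE}), the conservative terms
contribute zero. The decay contributes
\[
-2\gamma(\chi\mu N-\theta\EE)=-2\gamma\EE\,\frac{1-sy/2}{1-\beta y}\le-2\gamma\EE .
\]
The gain increases $N$ and $\EE_N\le0$, so the gain contributes at most
\[
2\chi\,{\rm Re}(\hat R\Psi,Ha+F)\le CR\,(b+b^{1/2}\|F\|).
\]

The noise contributes at most $CR\sigma^2(1+gm)$ through $\EE_h$ and $\EE_Q$.
For the second derivatives, use Eqs.~(\ref{hess}) and (\ref{local}) together with
\[
\Gamma(h,h)\le CR\sigma^2B,\qquad g^2\Gamma(Q,Q)=16R\sigma^2\|F\|^2
\]
and the Schwarz inequality for $\Gamma$. The $hh$, $hN$, $hQ$, and $QQ$ terms are
again at most $CR\sigma^2(1+gm)$. The $QN$ term vanishes for $s=0$. For $s>0$ it
is at most
\[
CR\sigma^2\Big(gm\,\frac{gQ}N\Big)^{1/2}
\le R\sigma^2\Big(\frac{s}{3}\,\frac{gQ}{N}+Cgm\Big).
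\]
The first term on the right is absorbed by the two remaining noise terms.
Indeed, by Eq.~(\ref{ENN}) and $M\ge4$,
\[
2R\sigma^2(M\EE_N+B\EE_{NN})\le-R\sigma^2\,\frac{2s}{3}\,\frac{gQ}N .
\]

Next, $gN\le C\EE^sN^{1-s}$. Treating $N\ge1$ and $N<1$ separately gives
$gm\le(gND)^{1/2}+C\EE^s$. Hence, for any $Y\ge\max(N,1)$,
\begin{gather}
\LL\EE\le-2\gamma\EE+CRS,\label{LE}\\
S=b(1+\EE^s)+(b\,\EE^sY^{1-s}D)^{1/2}.\nonumber
\end{gather}
Equation (\ref{dE}) also gives
\begin{align}
\Gamma(\EE,N)&=4R\sigma^2\big[\chi\,{\rm Re}(a,Ha+F)-\theta\EE B/N\big]\nonumber\\
&\ge-CRSY-Rb\,\EE/2.\label{GEN}
\end{align}

We now introduce the weights. Fix a number $\nu\ge\rho^{(1-s)/(2-s)}$, to be
chosen later. No constant below depends on it. Set
\[
Y=N+\nu,\quad\Lambda=\rho Y,\quad q=\frac1{3-2s},\quad p=2q,
\]
so that $2/3\le p\le6/7$. Define the normalized injection rate, energy, and
central pressure by
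\[
u=\frac{\rho b}{Y},\qquad z=\frac{\EE}{Y\Lambda^{p}},\qquad
v=\frac{D}{Y\Lambda^{q}} .
\]
By Eq.~(\ref{LN}) and $\sigma^2B/Y\le b/4$,
\[
\LL Y^{-p}\le\gamma pY^{-p}(2-u).
\]
Combining this with Eqs.~(\ref{LE}) and (\ref{GEN}), we find for
$Z=\EE\Lambda^{-p}=Yz$ that
\[
\LL Z\le-\gamma\big[2(1-p)+pu/2\big]Z+CR\Lambda^{-p}S .
\]
In the normalized variables,
\begin{align*}
R\Lambda^{-p}S={}&\gamma Yu\,\Lambda^{-p}\big(1+z^sY^s\Lambda^{ps}\big)\\
&+\gamma Y(uz^sv)^{1/2}\Lambda^{(1+ps+q)/2-p}.
\end{align*}
The last exponent is zero by the choice of $q$. The first term is at most
$\gamma Yu(1+z^s)$, because $Y\le\Lambda$ and $s(1+p)\le p$. Both $2(1-p)$ and
$p/2$ are at least $2/7$. Young's inequality now gives, for every $\eta>0$,
\begin{equation}
\LL Z\le\gamma Y\big[-(1+u)z/7+\eta v+C_\eta u\big].\label{LZ}
\end{equation}

{\it Pressure at the center of the trap.}
It remains to control $v$. A high central pressure drives an outward flow,
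which we measure by the Morawetz functional
\[
J=\int\nabla w\cdot{\rm Im}(\Psi^*\nabla\Psi)=(\Psi,\hat A\Psi),
\]
where $\hat A=-i(\nabla w\cdot\nabla+\Delta w/2)$. Since $|\nabla w|\le1$, we have
$|J|\le C(N\EE)^{1/2}$. The conservative terms contribute to $\LL J$ the amount
\begin{multline*}
\int\Big[\sum_{j,k}\partial_j\partial_kw\;{\rm Re}(\partial_j\Psi^*\partial_k\Psi)
+\frac g2\,\Delta w\,|\Psi|^4\\
-\Big(\frac14\Delta^2w+\bm r\cdot\nabla w\Big)|\Psi|^2\Big].
\end{multline*}
The function $w$ is convex, $\Delta w=(2+r^2)/w^3\ge1/w$, and $\Delta^2w$ is
bounded. Using $N\le h\le3\EE$, we see that this contribution is at least
$D/2-C(N\EE)^{1/2}$.

The decay contributes $-2\gamma J$. The gain contributes
$2{\rm Re}(\hat A\hat R\Psi,\Psi)$, whose modulus is at most $CR(bm)^{1/2}$. The
noise contributes no drift, because $(\varphi_{\bm n},\hat A\varphi_{\bm n})=0$
for real $\varphi_{\bm n}$. Furthermore,
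\begin{gather*}
|\Gamma(J,N)|\le CR\sigma^2(Bm)^{1/2}\le CRY(bm)^{1/2},\\
|\LL Y^{-q}|\le C\gamma(1+u)Y^{-q}.
\end{gather*}
As $\gamma\le1$, the functional $G=J\Lambda^{-q}$ satisfies
$|G|\le CYz^{1/2}$ and
\begin{equation}
\LL G\ge Y\big[v/2-C(1+u)z^{1/2}\big]-CR\Lambda^{-q}(bm)^{1/2}.\label{LG0}
\end{equation}

To bound $m$, note that $\mu N\ge D$ implies $g\ge\kappa(D/Y)^s$. Hence
$\ell=D/g\le CD^{1-s}Y^s$, that is,
\begin{equation}
m\le\ell^{1/2}\le C\delta\,Yv^{(1-s)/2},\qquad
\delta=\Big(\frac{\rho^{1-s}}{\nu^{2-s}}\Big)^{q/2}.\label{delta}
\end{equation}
Here we used $Y\ge\nu$. The lower bound on $\nu$ gives $\delta\le1$ and
$\Lambda^{2q}\ge\rho^{2/(2-s)}\ge\rho$. Since $R^2b=\gamma^2u\Lambda$, it follows that
\begin{align*}
R\Lambda^{-q}(bm)^{1/2}&\le CYu^{1/2}v^{(1-s)/4}(\rho\delta\Lambda^{-2q})^{1/2}\\
&\le CYu^{1/2}v^{(1-s)/4}.
\end{align*}
By Young's inequality, Eq.~(\ref{LG0}) becomes
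\begin{equation}
\LL G\ge Y\big[v/4-C_1(1+u)(1+z)\big].\label{LG}
\end{equation}

{\it Formation of the steady regime.}
Choose a constant $\epsilon\le1/(14C_1)$ so small that
$\epsilon|G|\le(Z+Y)/2$, and take $\eta=\epsilon/8$ in Eq.~(\ref{LZ}). With
$Yu=\rho b$, Eqs.~(\ref{LZ}) and (\ref{LG}) give
\[
\LL(Z-\epsilon\gamma G)\le\gamma\Big[-\frac Z{14}-\frac\epsilon8Yv+C_2(Y+\rho b)\Big].
\]
Also $\LL Y=2\gamma(\rho b+\nu-Y)$. Therefore the function
\[
\Phi=Z-\epsilon\gamma G+(C_2+1)Y
\]
satisfies $(Z+Y)/2\le\Phi\le C(Z+Y)$ and
\begin{equation}
\LL\Phi\le\gamma\big[C(\rho b+\nu)-c\,(\Phi+Yv)\big].\label{master}
\end{equation}
Both theorems follow from this inequality, with different choices of $\nu$.

{\it Proof of Theorem 1.}
By Eqs.~(\ref{local}) and (\ref{delta}),
\[
\rho b\le\rho(B+M)\le C\rho\delta\,Y(1+v)+\rho M .
\]
Take $\nu=C_3\rho^{(7-5s)/(2-s)}$. Then $\nu\ge\rho$ for $C_3\ge1$, and
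$\rho\delta=C_3^{-q(2-s)/2}$. For a large constant $C_3$, the term
$C\rho\delta Y(1+v)$ is absorbed in Eq.~(\ref{master}), leaving
\begin{equation}
\LL\Phi\le\gamma(C\nu-c\,\Phi).\label{absorb}
\end{equation}
In addition, Eq.~(\ref{LN}) and $M\ge4$ give $\LL N^{-1}\le2\gamma N^{-1}$.

Stop the solution when $\Phi+N^{-1}$ first reaches a level $k$. These two drift
bounds show that the probability of stopping before any fixed time is $O(1/k)$.
Since $\Phi+N^{-1}$ controls $h$ and $1/N$, the solution is global. Applying
It\^o's formula to $e^{c\gamma t}\Phi$ up to the stopping time, and then
Fatou's lemma, gives
\[
\Ex\Phi(t)\le e^{-c\gamma t}\Phi(0)+C\nu .
\]
This proves Eq.~(\ref{sat}). For $\sigma=0$ no expectation is needed, and
$h+gQ\le3Z(\rho Y)^p\le C\rho^p\Phi^{1+p}$ gives the energy bound. $\square$

{\it Proof of Theorem 2.}
By Theorem 1, $\Ex N$ is bounded in time. The stochastic integrals in the
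balances of $N$ and $N_K$ therefore have zero mean, and the boundary terms
vanish after division by $T_j$. Equation (\ref{LN}) gives
\[
\Pi_0=2R\langle b\rangle=2\gamma\bar N,\qquad
\bar N=\rho\langle b\rangle\ge\sigma^2M\rho .
\]
The balance of $N_K$ shows that $\Pi(K)$ is well defined. It equals
$\Pi_0-2\gamma\langle N_K\rangle$ above the pump and
$-2\gamma\langle N_K\rangle$ below it. Thus Eqs.~(\ref{flux}) and
(\ref{inverse}) follow from Eq.~(\ref{low}).

If $K_*<1$, Eq.~(\ref{low}) is trivial. Otherwise
$\bar N\ge\rho^{(1-s)/(2-s)}$, and we may take $\nu=\bar N$. For this choice
$\delta=K_*^{-3/4}$. Integrate Eq.~(\ref{master}) up to the same stopping
times, use $\Phi\ge0$, and remove the stopping by monotone convergence. This
gives
\[
\langle Yv\rangle\le C(\rho\langle b\rangle+\nu)\le C\bar N .
\]
Equation (\ref{delta}) and $v^{(1-s)/2}\le1+v$ then imply
\begin{equation}
\langle\ell^{1/2}\rangle\le CK_*^{-3/4}\bar N .\label{ell}
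\end{equation}

Let $f=P_Kf$ with $\|f\|=1$, and let $\omega=(1+r^2/K)^{1/2}$. Then
$\|\omega f\|^2\le3$, because $\|rf\|^2\le2(f,Hf)\le2K$. H\"older's inequality
gives
\[
|(f,\Psi)|\le\ell^{1/4}\,\|\omega f\|\Big(\int\frac{w}{\omega^4}\Big)^{1/4}
\le C\ell^{1/4}K^{3/8}.
\]
Taking the supremum over $f$, we get $N_K\le CK^{3/4}\ell^{1/2}$. Together with
Eq.~(\ref{ell}), this proves Eq.~(\ref{low}).

To prove Eq.~(\ref{kin}) we may assume that its left side is finite. Put
$L^2=c_0K_*$. Let $0\le\zeta\le1$ be smooth, with $\zeta=0$ for $r\le L$,
$\zeta=1$ for $r\ge2L$, and $|\nabla\zeta|\le2/L$. For $L\ge1$ the disk $r\le2L$
contains at most $CL^{3/2}\ell^{1/2}$ particles. By Eq.~(\ref{ell}), the mean of
this number is at most $\bar N/4$ for a small constant $c_0$. Hence
$U=\int\zeta|\Psi|^2$ loses particles by decay at a mean rate of at least
$3\gamma\bar N/2$.

Since $\|\zeta\varphi_{\bm n}\|\le Ce^{-L^2/4}$ for $\bm n\in\BB$, the gain and
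the noise feed $U$ at a mean rate of at most
\[
CRe^{-L^2/4}\big\langle(bN)^{1/2}+\sigma^2\big\rangle
\le C\gamma\rho^{1/2}e^{-L^2/4}\bar N .
\]
If $K_*\ge C\ln2\rho$ with $C$ large, then $L\ge1$ and this rate is at most
$\gamma\bar N/2$. The remainder must be supplied by the current term
$\int\nabla\zeta\cdot{\rm Im}(\Psi^*\nabla\Psi)$. Therefore
\[
\gamma\bar N\le\frac2L\big(\bar N\langle\|\nabla\Psi\|^2\rangle\big)^{1/2},
\]
which is Eq.~(\ref{kin}). $\square$

In conclusion, the GPE of Ref.~\cite{BKKL} has an exact conserved energy in the
absence of pumping and decay, and its solutions stay bounded under any
pumping. With spontaneous emission, all but a fraction $O((K/K_*)^{3/4})$ of
the injected excitons pass through each level $K$ above the pump, and $K_*$
grows at least as $(R/\gamma)^{2/7}$. This holds for low- and high-frequency
pumps alike. To our knowledge, earlier flux laws for the driven GPE required
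either kinetic theory or an assumption on where the dissipation occurs.

The particles flow toward high levels, opposite to the inverse particle
cascade of weak turbulence \cite{Dyachenko}. By Eq.~(\ref{inverse}), the flux
toward low frequencies inferred in Ref.~\cite{BKKL} is a vanishing fraction of
the injection as $K_*\to\infty$. The constants are not evaluated here, so this
does not conflict with simulations at moderate $R/\gamma$. A flux through trap
levels could in principle reflect only a swelling of the cloud. Equation
(\ref{kin}) shows that, at a fixed lifetime, the mean square wave number also
grows at least as $(R/\gamma)^{2/7}$.

We have not proved that the motion is chaotic, that the steady regime is
unique, or that the spectrum has the exponents fitted in Ref.~\cite{BKKL}. Our
exponents are bounds and need not be sharp. In the noiseless case it remains
open which initial states reach $\bar N\gg(R/\gamma)^{2/5}$. The proof relies on
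the localization of the pump in an unbounded plane, so it does not decide the
periodic problem of Ref.~\cite{Bedrossian}. Since it includes constant
coupling, it also applies to other trapped two-dimensional Bose fluids
described by Eq.~(\ref{gpe}).

\end{document}
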